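\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dto}{\stackrel{d}{\to}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the universal Central Limit Theorem]{A short proof of the universal Central Limit Theorem for non-exchangeable interacting diffusions}
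\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shkolnikov and Yeung showed that diffusions interacting through a sufficiently dense and balanced stochastic matrix $\xi$ have the same Gaussian fluctuations as the mean field system. We give a short proof of their theorem that needs no entropy estimates, no Poincar\'e or transport inequalities, and no compactness argument for the fluctuation field. A Taylor expansion along the synchronous coupling shows that the field is, up to an error vanishing in mean square, a fixed continuous linear image of a normalized sum of i.i.d.\ processes. The hypotheses also become weaker. The only denseness condition is $\sum_{i,j}\xi_{ij}^2=o(\sqrt n)$, and the initial law only needs a finite moment of a fixed order.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $n$ diffusions in $\R^d$ that are coupled through an $n\times n$ matrix $\xi$:
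\begin{align}\label{eq:X}
\dd X^i_t=\Big(b_0(t,X^i_t)+\sum_{j=1}^n\xi_{ij}\,b(t,X^i_t,X^j_t)\Big)\dd t+\sigma\,\dd B^i_t,\qquad i=1,\dots,n.
\end{align}
The initial positions are i.i.d.\ with law $\mu_0$, the standard Brownian motions $B^i$ are independent of them and of one another, and $\sigma>0$. The matrix is stochastic with zero diagonal, so each particle feels a weighted average of the forces exerted by the others.

\subsection{The exchangeable mean field case}

When all off-diagonal weights are equal, the empirical measure of \eqref{eq:X} approaches the law of the McKean--Vlasov diffusion
\begin{align}\label{eq:MKV}
\dd Y_t=\Big(b_0(t,Y_t)+\int_{\R^d}b(t,Y_t,y)\,\mu_t(\dd y)\Big)\dd t+\sigma\,\dd B_t,\qquad \mu_t=\Law(Y_t),
\end{align}
started from $\mu_0$; see \cite{Sz}. The error in this approximation is described by the fluctuation field
\begin{align*}
\eta^n_t:=\frac1{\sqrt n}\sum_{i=1}^n\big(\delta_{X^i_t}-\mu_t\big).
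\end{align*}
For smooth coefficients, it is classical that $\eta^n$ converges in law to the solution of a linear stochastic partial differential equation (SPDE)
\begin{align}\label{eq:SPDE}
\dd\eta_t=\cL_t^*\eta_t\,\dd t+\dd W_t .
\end{align}
Here $\cL_t^*$ is the linearization at $\mu_t$ of the nonlinear Fokker--Planck operator of \eqref{eq:MKV}, and $W$ is a Gaussian process.

\subsection{The non-exchangeable setting}

Shkolnikov and Yeung \cite[Theorem 2.4]{SY} proved that the limit \eqref{eq:SPDE} is \emph{universal}. It persists for a large class of deterministic matrices, which includes the normalized adjacency matrices of all regular graphs of degree much larger than $\sqrt n$.

Their proof establishes tightness of $\eta^n$, identifies the limit points, and shows uniqueness for \eqref{eq:SPDE}. The first two steps rest on the sharp entropy estimates of Lacker, Yeung and Zhou \cite{LYZ}, on dimension-free Poincar\'e and transport inequalities, and on a cutoff argument with Bessel kernel bounds. The third uses an energy identity, elliptic regularity, and the Yamada--Watanabe Theorem. We know of no other proof.

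\subsection{Summary of main result}

Theorem \ref{thm:main} below contains every assertion of \cite[Theorem 2.4]{SY}, for the same range of Sobolev indices. Its hypotheses are weaker (Remark \ref{rem:compare}), and the convergence holds in a stronger norm. No result of \cite{SY} or \cite{LYZ} enters the proof. Beyond basic stochastic calculus and Fourier analysis, we use only the classical theorems stated in Subsection \ref{sec:facts}.

\subsection{Overview of proof strategy}

By It\^o's formula,
\begin{align*}
\eta^n_t=Z^n_t+\int_0^t\big(\cL_s^*\eta^n_s+h^n_s\big)\,\dd s,
\end{align*}
where $Z^n$ is the initial field plus a martingale and $h^n$ is an error term. We solve this linear equation path by path, which gives $\eta^n=\Phi(Z^n,h^n)$ for a bounded linear map $\Phi$ that does not depend on $n$. The process $Z^n$ is close to a normalized i.i.d.\ sum. Once $h^n\to0$ is known, the Continuous Mapping Theorem therefore finishes the proof.

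To estimate $h^n$, let $Y^i$ solve \eqref{eq:MKV} with the initial position and the Brownian motion of $X^i$. Gronwall's inequality shows that $\sum_i|X^i_t-Y^i_t|^2$ is at most of order $S_n:=\sum_{i,j}\xi_{ij}^2$. Applied directly to $\eta^n$, this bound produces an error of order $\sqrt{S_n}$, which may diverge. The main point is to apply it only to the nonlinear part of the drift, which has the form
\begin{align*}
\frac1{\sqrt n}\sum_{i,j}\xi_{ij}\,G_t(X^i_t,X^j_t)
\end{align*}
with a kernel $G_t$ that is centered in each variable. Expand this sum around $(Y^i_t)_i$. The terms of order zero are orthogonal. The terms of order one multiply $X^i_t-Y^i_t$ by a centered sum, which is small as well. The remainder is quadratic in the coupling errors. All three contributions are $O(S_n/\sqrt n)$.

For doubly stochastic $\xi$, this is all of $h^n$. In general there is one more term, a fluctuation field in which each particle is weighted by its column sum minus one. We control it by running the same argument for all weight vectors at once.

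\subsection{Related literature}

\subsubsection{Fluctuations for mean field systems}
Early Central Limit Theorems for interacting diffusions include \cite{TH}, \cite{Ta}, \cite{HM}. The synchronous coupling is the one of \cite{Sz}, and Fernandez and M\'el\'eard \cite{FM} combined it with weighted negative Sobolev spaces to study fluctuations. Deducing limit theorems from a pathwise map applied to i.i.d.\ inputs is an idea of Tanaka \cite{Ta}, developed in \cite{CDFM}. Representations of fluctuations as a linear term plus a negligible remainder appear, for instance, in \cite{JT}, \cite{PW}. Our kernel $G_t$ is the degenerate part in Hoeffding's decomposition \cite{Ho}. Proposition \ref{prop:linear} is an instance of Lions' theory of parabolic equations \cite[Chapter 3]{LM}, and we include a direct proof.

\subsubsection{Fluctuations for non-exchangeable systems}
Before \cite{SY}, Central Limit Theorems were obtained for spatial interactions in \cite{LS}, for dense random graphs in \cite{BBW}, and for diluted Erd\H{o}s--R\'enyi graphs in \cite{CLP}. Coupling with independent particles is a standard route to the Law of Large Numbers for general matrices \cite{JPS}. In particular, the second moment version of Lemma \ref{lem:coupling} is proved in \cite[Appendix C]{SY}, where it serves that purpose.

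Wang and Zhao \cite{WZ} find a different limit for the sequential matrix $\xi_{ij}=\one_{\{j<i\}}/(i-1)$, which lies outside the class treated here. They attach weights to the particles, split the interaction into a linear part and a quadratic remainder, and observe that the linear part acts on the weights by the transposed matrix. Lemma \ref{lem:ito} is the same computation for a general matrix. They then use entropy bounds, conditional laws and compactness, where we use Propositions \ref{prop:linear}, \ref{prop:remainder} and \ref{prop:weights}.

\subsection{Organization of the paper}

The theorem is stated in Section \ref{sec:main}, and Section \ref{sec:prelim} prepares its proof. We construct $\Phi$ in Section \ref{sec:linear}, estimate the error terms in Section \ref{sec:linearization}, and find the limit of $Z^n$ in Section \ref{sec:conv}. Section \ref{sec:proof} concludes. The appendix compares our hypotheses with those of \cite{SY}.

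\section{Assumptions and main result}\label{sec:main}

\subsection{Notations}

Let $\lambda_d:=\lfloor d/2\rfloor+1$. A horizon $T>0$ and an integer $k\ge\lambda_d+2$ are fixed from now on. For $a\in\R^n$, the Euclidean and maximum norms are $|a|$ and $|a|_\infty$, and $\one:=(1,\dots,1)$. The space $C^m_b$ consists of the functions with bounded continuous derivatives of orders $0,\dots,m$. The constants implicit in $\lesssim$ never depend on $n$, on time, on particle labels, or on the points, vectors and functions being estimated.

\subsubsection{Operators}
With $\bar b_t(x):=\int b(t,x,y)\,\mu_t(\dd y)$, we set $\cL_t:=\cA_t+\cK_t$, where
\begin{align*}
\cA_tf:=\frac{\sigma^2}2\Delta f+\big(b_0(t,\cdot)+\bar b_t\big)\cdot\nabla f,\qquad
\cK_tf(y):=\int_{\R^d}b(t,x,y)\cdot\nabla f(x)\,\mu_t(\dd x).
\end{align*}
The operator $\cL_t$ is written $\cL_{t,\mu_t}$ in \cite{SY}.

\subsubsection{Sobolev spaces}
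Let $w(x):=1+|x|^{2\lambda_d}$. For an integer $m\ge1$, let $\cH^m:=W^{m,2}(\R^d)$, and let $\cH^m_w$ be the completion of $C_c^\infty(\R^d)$ under
\begin{align*}
\|f\|_m^2:=\sum_{|\alpha|\le m}\int_{\R^d}|D^\alpha f|^2\,w^{-1}\,\dd x .
\end{align*}
The duals $\cH^{-m}$ and $\cH^{-m}_w$ are separable Hilbert spaces of distributions. They increase with $m$, and $\cH^{-m}_w\hookrightarrow\cH^{-m}$. The norm of $\cH_w^{-m}$ is $\|\cdot\|_{-m}$, so an integer subscript always refers to a weighted space. All pairings are written $\langle\cdot,\cdot\rangle$.

\subsection{Assumptions}

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item For each $n\ge2$, we have $\xi_{ij}\ge0$, $\xi_{ii}=0$, and
\begin{align}\label{eq:rows}
\sum_{j=1}^n\xi_{ij}=1,\qquad i=1,\dots,n.\tag{rows}
\end{align}
The column sums $c_j:=\sum_i\xi_{ij}$ satisfy
\begin{align}\label{eq:columns}
\sup_n\max_jc_j<\infty,\qquad \kappa_n:=\frac1n\sum_{j=1}^n(c_j-1)^2\to0.\tag{columns}
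\end{align}
Finally,
\begin{align}\label{eq:dense}
\varepsilon_n:=\frac{S_n}{\sqrt n}\to0,\qquad\text{where }S_n:=\sum_{i,j=1}^n\xi_{ij}^2.
\end{align}
\item The coefficients are Borel, and $b_0(t,\cdot)$ and $b(t,\cdot,\cdot)$ are bounded in $C^k_b$ uniformly in $t\in[0,T]$.
\item The initial law satisfies $\int|x|^{4\lambda_d}\,\mu_0(\dd x)<\infty$.
\end{enumerate}
\end{assumption}

The drifts are bounded and Lipschitz, so \eqref{eq:X} and \eqref{eq:MKV} have unique strong solutions; for the latter, see \cite[Theorem 4.21]{CD}.

\begin{remark}\label{rem:compare}
Assumption \ref{ass} is implied by \cite[Assumption 2.1]{SY}, as we check in Appendix \ref{sec:compare}.
\end{remark}

\subsection{Main result}

We use the notion of solution from \cite[Definition 2.3]{SY}.

\begin{definition}\label{def:sol}
Let $\zeta_0$ be an $\cF_0$-measurable random element of $\cH^{-k}$ on a probability space with filtration $(\cF_t)_{t\in[0,T]}$. A \emph{solution of the fluctuation SPDE} with initial condition $\zeta_0$ is a random element $(\eta,W)$ of $C([0,T];\cH^{-k})\times C([0,T];\cH^{-k-1})$ with the following properties.
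\begin{enumerate}[(i)]
\item Almost surely, $\eta\in L^2([0,T];\cH_w^{1-k})$.
\item The process $W$ is adapted, centered and Gaussian, and
\begin{align}\label{eq:covW}
\E\big[\langle W_s,f\rangle\langle W_t,g\rangle\big]=\sigma^2\int_0^{s\wedge t}\langle\mu_r,\nabla f\cdot\nabla g\rangle\,\dd r,\qquad f,g\in\cH^{k+1}.
\end{align}
\item For all $f\in C_c^\infty(\R^d)$ and $t\in[0,T]$, almost surely,
\begin{align}\label{eq:weak}
\langle\eta_t,f\rangle=\langle\zeta_0,f\rangle+\int_0^t\langle\eta_s,\cL_sf\rangle\,\dd s+\langle W_t,f\rangle.
\end{align}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}[(i)]
\item The initial fields $\eta^n_0$ converge in law in $\cH^{-k}$ to the centered Gaussian element $\eta_0^*$ with covariance
\begin{align}\label{eq:cov0}
\E\big[\langle\eta_0^*,f\rangle\langle\eta_0^*,g\rangle\big]=\langle\mu_0,fg\rangle-\langle\mu_0,f\rangle\langle\mu_0,g\rangle,\qquad f,g\in C_c^\infty(\R^d).
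\end{align}
\item The fluctuation SPDE has a solution whose initial condition is distributed as $\eta^*_0$ and is independent of $W$. Any two solutions on one probability space with the same $\zeta_0$ and $W$ coincide almost surely. For any solution, $\Law(\eta)$ is determined by $\Law(\zeta_0,W)$.
\item Let $(\eta,W)$ be any solution whose initial condition is distributed as $\eta_0^*$ and is independent of $W$. Then $\eta^n\dto\eta$ in $C([0,T];\cH^{-k}_w)$, and hence in $C([0,T];\cH^{-k})$.
\end{enumerate}
\end{theorem}

\subsection{Examples of interaction matrices}

\begin{example}
The normalized adjacency matrix of an $m_n$-regular graph has $\kappa_n=0$ and $\varepsilon_n=\sqrt n/m_n$. For any stochastic matrix, $\varepsilon_n\le\sqrt n\max_{i,j}\xi_{ij}$.
\end{example}

\begin{example}
On the cycle $\mathbb Z/n\mathbb Z$, let $\xi_{ij}$ be proportional to $\operatorname{dist}(i,j)^{-\alpha}$ for $i\ne j$, where $0\le\alpha<1$. Then $\kappa_n=0$, and $S_n$ is of order $n^{2\alpha-1}\sum_{\ell\le n}\ell^{-2\alpha}$. Thus \eqref{eq:dense} holds for $\alpha<3/4$, while \cite[Example 2.7]{SY} covers $\alpha<1/2$. This does not contradict the transition at $\alpha=1/2$ in \cite{LS}. The rows are not exactly normalized there, and their sums differ from the limiting value by order $n^{\alpha-1}$.
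\end{example}

\section{Additional notations and preliminaries}\label{sec:prelim}

\subsection{Additional notations for proofs}

Assumption \ref{ass} is in force through Section \ref{sec:proof}. Let $Y^i$ solve \eqref{eq:MKV} with $Y^i_0=X^i_0$ and $B=B^i$. The processes $Y^i$ are i.i.d. We write
\begin{align*}
V^i_t:=X^i_t-Y^i_t,\qquad \rho:=\sqrt w.
\end{align*}
Since the drifts are bounded, $|V^i_t|\le r_0$ for a constant $r_0>0$. For the same reason, Assumption \ref{ass}(iii) gives
\begin{align}\label{eq:moments}
\E\sup_{t\le T}\big(w(X^i_t)^2+w(Y^i_t)^2\big)\lesssim1.
\end{align}
Note that $\rho(x)\lesssim\rho(y)$ when $|x-y|\le r_0$.

By \eqref{eq:rows} and the Cauchy--Schwarz inequality, $S_n\ge1$ and $|\xi a|^2\le\sum_jc_ja_j^2$. A matrix and its transpose have the same Euclidean operator norm, so \eqref{eq:columns} yields
\begin{align}\label{eq:matrix}
|\xi a|+|\xi^\top a|\lesssim|a|,\qquad|\xi^\top a|_\infty\lesssim|a|_\infty,\qquad a\in\R^n.
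\end{align}

\subsection{Preliminaries}\label{sec:facts}

We quote five classical results. In them, $H$ is a separable Hilbert space, and $\|\chi\|_{L^p}:=(\E\|\chi\|_H^p)^{1/p}$.

\begin{enumerate}[(A)]
\item \emph{Sobolev embedding} \cite[Theorem 4.12]{AF}. Since $\lambda_d\ge(d+1)/2$, the space $\cH^{\lambda_d}$ embeds continuously into the bounded $\frac12$-H\"older functions.
\item \emph{Burkholder--Davis--Gundy inequality} \cite{MR}. For $p\ge2$, a c\`adl\`ag $H$-valued martingale with $M_0=0$ and scalar quadratic variation $[M]$ satisfies $\E\sup_{t\le T}\|M_t\|_H^p\le C_p\E[M]_T^{p/2}$. Together with Minkowski's inequality, this gives
\begin{align}\label{eq:MZ}
\Big\|\sum_j\chi_j\Big\|_{L^p}^2\lesssim\sum_j\|\chi_j\|_{L^p}^2
\end{align}
whenever the $\chi_j$ are independent and centered conditionally on some $\sigma$-field.
\item \emph{Central Limit Theorem} \cite[Section 10.2]{LT}. If $\chi_1,\chi_2,\dots$ are i.i.d., centered and square integrable in $H$, then $n^{-1/2}\sum_{i\le n}\chi_i$ converges in law to the centered Gaussian element with the covariance of $\chi_1$.
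\item \emph{Kolmogorov's criterion} \cite[Chapter 23]{Ka}. Continuous $H$-valued processes $Z^n$ are tight in $C([0,T];H)$ if $(Z^n_t)_n$ is tight for every $t$ and $\E\|Z^n_t-Z^n_s\|_H^4\lesssim|t-s|^2$.
\item \emph{Lusin--Souslin Theorem} \cite[Section 15.A]{Ke}. A continuous injection between Polish spaces has a Borel range and a Borel inverse.
\end{enumerate}

\begin{lemma}[Weighted spaces]\label{lem:sob}
Fix an integer $m\ge1$.
\begin{enumerate}[(i)]
\item Multiplication by $\rho$ is an isomorphism from $\cH^m$ onto $\cH^m_w$, and from $\cH^{-m}_w$ onto $\cH^{-m}$.
\item If $f\in\cH^m_w$, $|\alpha|\le m-\lambda_d$ and $|x-y|\le r_0$, then
\begin{align*}
|D^\alpha f(x)|\lesssim\rho(x)\|f\|_m,\qquad|D^\alpha f(x)-D^\alpha f(y)|\lesssim\rho(y)|x-y|^{1/2}\|f\|_m.
\end{align*}
\item If $f\in\cH_w^{k+1}$, then
\begin{align*}
\|\cK_tf\|_k\lesssim\|\cK_tf\|_{C^k_b}\lesssim\|f\|_{k+1},\qquad\big\|\big(\cL_t-\tfrac{\sigma^2}2\Delta\big)f\big\|_k\lesssim\|f\|_{k+1}.
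\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $w$ satisfies $|D^\alpha w|\lesssim w$ for each $\alpha$, and hence $|D^\alpha\rho^{\pm1}|\lesssim\rho^{\pm1}$. Part (i) follows by the Leibniz rule and duality. For (ii), apply (A) to $\rho^{-1}D^\alpha f$ and use $|\rho(x)-\rho(y)|\lesssim\rho(y)|x-y|$. For (iii), note that $\rho^{-1}\in L^2(\R^d)$, so that $C^k_b\hookrightarrow\cH^k_w$ by (i). Differentiation under the integral sign, (ii) and \eqref{eq:moments} give $\|\cK_tf\|_{C^k_b}\lesssim\langle\mu_t,|\nabla f|\rangle\lesssim\|f\|_{k+1}$. The remaining term $(b_0+\bar b_t)\cdot\nabla f$ is bounded by the Leibniz rule.
\end{proof}

By (iii), the adjoints
\begin{align}\label{eq:adjoints}
\cL_t^*:\cH_w^{1-k}\to\cH_w^{-k-1},\qquad\cK_t^*:\cH_w^{-k}\to\cH_w^{-k-1}
\end{align}
are bounded uniformly in $t$. Let $\Gamma(x)$ be the $d$-tuple of distributions given by $\langle\Gamma(x),f\rangle=\nabla f(x)$. Since $k-1\ge\lambda_d+1$, part (ii) shows that $\delta_x$ and $\Gamma(x)$ are continuous in $x$ for the norm $\|\cdot\|_{1-k}$, and that for $|x-y|\le r_0$,
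\begin{align}\label{eq:dirac}
\|\delta_x\|_{1-k}^2+\|\Gamma(x)\|_{1-k}^2\lesssim w(x),\qquad\|\Gamma(x)-\Gamma(y)\|_{1-k}^2\lesssim w(y)|x-y|.
\end{align}
In view of \eqref{eq:moments}, the path $t\mapsto\mu_t=\E[\delta_{Y_t}]$ is continuous in $\cH_w^{1-k}$. Here and below, Hilbert-valued expectations and time integrals are Bochner integrals. All integrands are weakly measurable, and hence measurable by separability.

\begin{lemma}[Coupling]\label{lem:coupling}
For $t\in[0,T]$, we have $\sum_{i=1}^n\|V^i_t\|_{L^8}^2\lesssim S_n$.
\end{lemma}

\begin{proof}
Subtracting \eqref{eq:MKV} from \eqref{eq:X}, and using \eqref{eq:rows} and the Lipschitz bounds, we get
\begin{align*}
|V^i_t|\lesssim\int_0^t\Big(|V^i_s|+\sum_j\xi_{ij}|V^j_s|+\Big|\sum_{j\ne i}\xi_{ij}\big(b(s,Y^i_s,Y^j_s)-\bar b_s(Y^i_s)\big)\Big|\Big)\dd s.
\end{align*}
Given $Y^i_s$, the terms of the last sum are independent and centered. By \eqref{eq:MZ}, its $L^8$ norm is $\lesssim(\sum_j\xi_{ij}^2)^{1/2}$. Take $L^8$ norms, and then the Euclidean norm in $i$. By \eqref{eq:matrix}, the vector $e(t):=(\|V^i_t\|_{L^8})_i$ satisfies $|e(t)|\lesssim\sqrt{S_n}+\int_0^t|e(s)|\,\dd s$. Now apply Gronwall's inequality.
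\end{proof}

\section{Well-posedness}\label{sec:linear}

This section is deterministic. We work in the separable Banach space
\begin{align*}
\cE:=C([0,T];\cH^{-k})\cap L^2([0,T];\cH_w^{1-k}),
\end{align*}
which is the class of paths allowed for $\eta$ in Definition \ref{def:sol}.

\begin{proposition}\label{prop:linear}
For $z\in C([0,T];\cH^{1-k}_w)$ and $h\in L^2([0,T];\cH_w^{-k-1})$, the equation
\begin{align}\label{eq:linear}
u_t=z_t+\int_0^t\big(\cL_s^*u_s+h_s\big)\,\dd s,\qquad t\in[0,T],
\end{align}
has exactly one solution $u=:\Phi(z,h)$ in $\cE$. The map $\Phi$ is linear, takes values in $C([0,T];\cH^{-k}_w)$, and satisfies
\begin{align}\label{eq:Phi}
\sup_{s\le t}\|\Phi(z,h)_s\|_{-k}^2\lesssim\sup_{s\le t}\|z_s\|_{1-k}^2+\int_0^t\|h_s\|_{-k-1}^2\,\dd s.
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1.} We first remove the weight. We have $\rho^{-1}\cL_t(\rho g)=\frac{\sigma^2}2(\Delta-1)g+P_tg$, where
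\begin{align*}
P_tg:=\frac{\sigma^2}2\Big(g+\frac{2\nabla\rho}\rho\cdot\nabla g+\frac{\Delta\rho}\rho\,g\Big)+\rho^{-1}\Big(\cL_t-\frac{\sigma^2}2\Delta\Big)(\rho g).
\end{align*}
By Lemma \ref{lem:sob}, the operators $P_t:\cH^{k+1}\to\cH^k$ are uniformly bounded, and hence so are $P_t^*:\cH^{-k}\to\cH^{-k-1}$. In terms of $v:=\rho(u-z)$, equation \eqref{eq:linear} reads
\begin{align}\label{eq:v}
v_t=\int_0^t\Big(\frac{\sigma^2}2(\Delta-1)v_s+P_s^*v_s+F_s\Big)\dd s,\qquad F_s:=\rho\,(\cL_s^*z_s+h_s).
\end{align}
Moreover, $\|F_s\|_{\cH^{-k-1}}\lesssim\|z_s\|_{1-k}+\|h_s\|_{-k-1}$ by \eqref{eq:adjoints}.

\medskip\noindent\textit{Step 2.} Consider \eqref{eq:v} without the term $P_s^*v_s$, for an arbitrary $F\in L^2([0,T];\cH^{-k-1})$. Put $q(\theta):=\frac{\sigma^2}2(1+|\theta|^2)$. The Fourier transform turns the equation into $\partial_t\widehat v=-q\widehat v+\widehat F$ with $\widehat v_0=0$. Its only solution $v=:\cT F$ is given by
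\begin{align*}
\widehat v_t(\theta)=\int_0^te^{-q(\theta)(t-s)}\widehat F_s(\theta)\,\dd s.
\end{align*}
For fixed $\theta$, the Cauchy--Schwarz inequality and Young's convolution inequality give, respectively,
\begin{align*}
q\sup_{s\le t}|\widehat v_s|^2\le\int_0^t|\widehat F_s|^2\,\dd s,\qquad q^2\int_0^t|\widehat v_s|^2\,\dd s\le\int_0^t|\widehat F_s|^2\,\dd s.
\end{align*}
Integrating against $q^{-k-1}\,\dd\theta$, we obtain
\begin{align}\label{eq:heat}
\sup_{s\le t}\|(\cT F)_s\|^2_{\cH^{-k}}+\int_0^t\|(\cT F)_s\|^2_{\cH^{1-k}}\,\dd s\lesssim\int_0^t\|F_s\|^2_{\cH^{-k-1}}\,\dd s.
\end{align}
Dominated convergence in $\theta$ shows that $\cT F\in C([0,T];\cH^{-k})$.

\medskip\noindent\textit{Step 3.} By Step 2, the solutions of \eqref{eq:v} in $L^2([0,T];\cH^{1-k})$ are exactly the solutions of $v=\cT P^*v+\cT F$ in $C([0,T];\cH^{-k})$. By \eqref{eq:heat}, there is a constant $C$ with
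\begin{align*}
\sup_{s\le t}\|(\cT P^*v)_s\|_{\cH^{-k}}^2\le C\int_0^t\|v_s\|_{\cH^{-k}}^2\,\dd s.
\end{align*}
Hence, for every $t\le T$, the operator $(\cT P^*)^m$ on $C([0,t];\cH^{-k})$ has norm at most $((CT)^m/m!)^{1/2}$. These numbers are summable, so $v=\sum_{m\ge0}(\cT P^*)^m\cT F$ is the unique solution, and
\begin{align*}
\sup_{s\le t}\|v_s\|_{\cH^{-k}}^2\lesssim\int_0^t\|F_s\|^2_{\cH^{-k-1}}\,\dd s.
\end{align*}
Returning to $u=z+\rho^{-1}v$ by Lemma \ref{lem:sob}(i) proves all assertions.
\end{proof}

\section{Linearization}\label{sec:linearization}

For a deterministic vector $a\in\R^n$, let $a':=\xi^\top a-a$ and
\begin{align*}
\eta^a_t&:=\frac1{\sqrt n}\sum_ia_i\big(\delta_{X^i_t}-\mu_t\big),\\
Z^a_t&:=\eta_0^a+\frac\sigma{\sqrt n}\sum_ia_i\int_0^t\Gamma(X^i_s)\cdot\dd B^i_s .
\end{align*}
Both processes are continuous in $\cH^{1-k}_w$, and the choice $a=\one$ gives the fluctuation field $\eta^n$. We also set
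\begin{align*}
R^a_t:=\frac1{\sqrt n}\sum_{i,j}a_i\xi_{ij}\,G_t(X^i_t,X^j_t),
\end{align*}
where $G_t(x,y)\in\cH_w^{-k-1}$ is defined by
\begin{align}\label{eq:G}
\langle G_t(x,y),f\rangle:=\big(b(t,x,y)-\bar b_t(x)\big)\cdot\nabla f(x)-\langle\delta_y-\mu_t,\cK_tf\rangle.
\end{align}
Lemma \ref{lem:sob} gives $\|G_t(x,y)\|_{-k-1}\lesssim\rho(x)$. Since $\langle\mu_t,\bar b_t\cdot\nabla f\rangle=\langle\mu_t,\cK_tf\rangle$, the kernel is centered in each variable:
\begin{align}\label{eq:centered}
\int G_t(x,y)\,\mu_t(\dd y)=0,\qquad\int G_t(x,y)\,\mu_t(\dd x)=0.
\end{align}

\begin{lemma}\label{lem:ito}
For every $a\in\R^n$, almost surely, $\eta^a=\Phi\big(Z^a,R^a+\cK^*\eta^{a'}\big)$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\R^d)$. It\^o's formula gives $\dd\langle\mu_t,f\rangle=\langle\mu_t,\cA_tf\rangle\,\dd t$ and, by \eqref{eq:rows},
\begin{align*}
\dd f(X^i_t)={}&\cA_tf(X^i_t)\,\dd t+\sigma\nabla f(X^i_t)\cdot\dd B^i_t\\
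&+\sum_j\xi_{ij}\big(b(t,X^i_t,X^j_t)-\bar b_t(X^i_t)\big)\cdot\nabla f(X^i_t)\,\dd t.
\end{align*}
Subtract the first identity from the second, insert \eqref{eq:G}, multiply by $a_i/\sqrt n$, and sum over $i$. The result is
\begin{align*}
\langle\eta^a_t,f\rangle=\langle Z^a_t,f\rangle+\int_0^t\Big(\langle\eta^a_s,\cA_sf\rangle+\big\langle\eta_s^{\xi^\top a},\cK_sf\big\rangle+\langle R^a_s,f\rangle\Big)\dd s.
\end{align*}
As $\eta^{\xi^\top a}=\eta^a+\eta^{a'}$, this is \eqref{eq:linear} with the stated data, tested against $f$. It remains to let $f$ run through a countable set that is dense in $\cH^{k+1}_w$.
\end{proof}

The following estimate is the core of the proof.

\begin{proposition}\label{prop:remainder}
For $a\in\R^n$ and $t\in[0,T]$, we have $\E\|R^a_t\|_{-k-1}^2\lesssim\varepsilon_n^2|a|_\infty^2$.
\end{proposition}

\begin{proof}
We may assume $|a|_\infty\le1$. We drop $t$ from the notation and measure all distributions in $\cH_w^{-k-1}$.

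\medskip\noindent\textit{Step 1.} Let $\|f\|_{k+1}\le1$. Since $k+1\ge\lambda_d+3$, Lemma \ref{lem:sob}(ii) and (iii) show that $g_f(x,y):=\langle G(x,y),f\rangle$ is a $C^2$ function whose derivatives of order at most two are $\lesssim\rho(x)$ in absolute value. Thus $f\mapsto\nabla_xg_f(x,y)$ and $f\mapsto\nabla_yg_f(x,y)$ define $d$-tuples $G^1(x,y)$ and $G^2(x,y)$ of distributions with norms $\lesssim\rho(x)$. Differentiating each identity in \eqref{eq:centered} in its free variable gives
\begin{align}\label{eq:centered2}
\int G^1(x,y)\,\mu(\dd y)=0,\qquad\int G^2(x,y)\,\mu(\dd x)=0.
\end{align}
Apply Taylor's formula to $g_f$ at $(Y^i,Y^j)$, recall that $|V^i|\le r_0$, and take the supremum over $f$ in the remainder. This yields
\begin{align*}
\sqrt n\,R^a=U+\sum_iV^i\cdot U_i+Q,
\end{align*}
where
\begin{align*}
U&:=\sum_{i\ne j}a_i\xi_{ij}\,G(Y^i,Y^j),\\
U_i&:=\sum_{j\ne i}\big(a_i\xi_{ij}\,G^1(Y^i,Y^j)+a_j\xi_{ji}\,G^2(Y^j,Y^i)\big),\\
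\|Q\|_{-k-1}&\lesssim\sum_{i,j}\xi_{ij}\,\rho(Y^i)\big(|V^i|^2+|V^j|^2\big).
\end{align*}

\medskip\noindent\textit{Step 2.} We show that each of the three terms has $L^2$ norm $\lesssim S_n$, using that $\|\rho(Y^i)\|_{L^4}\lesssim1$ by \eqref{eq:moments}.

Two summands of $U$ with different unordered pairs $\{i,j\}$ are orthogonal in $L^2$. Indeed, some index belongs to only one of the pairs, and integrating out that particle gives zero by \eqref{eq:centered}. Hence
\begin{align*}
\|U\|_{L^2}^2\lesssim\sum_{i<j}(\xi_{ij}+\xi_{ji})^2\le2S_n\le2S_n^2.
\end{align*}

Given $Y^i$, the summands of $U_i$ are independent, and they are centered by \eqref{eq:centered2}. So \eqref{eq:MZ} gives $\|U_i\|_{L^4}^2\lesssim\sum_j(\xi_{ij}^2+\xi_{ji}^2)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:coupling},
\begin{align*}
\Big\|\sum_iV^i\cdot U_i\Big\|_{L^2}\le\Big(\sum_i\|V^i\|_{L^4}^2\Big)^{1/2}\Big(\sum_i\|U_i\|_{L^4}^2\Big)^{1/2}\lesssim S_n.
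\end{align*}

Finally, H\"older's inequality, \eqref{eq:rows}, \eqref{eq:columns} and Lemma \ref{lem:coupling} give
\begin{align*}
\|Q\|_{L^2}\lesssim\sum_{i,j}\xi_{ij}\big(\|V^i\|_{L^8}^2+\|V^j\|_{L^8}^2\big)=\sum_i(1+c_i)\|V^i\|_{L^8}^2\lesssim S_n.
\end{align*}
Therefore $\|R^a\|_{L^2}\lesssim S_n/\sqrt n=\varepsilon_n$.
\end{proof}

It remains to control $\eta^{a'}$ for $a=\one$. Since $\one'=(c_j-1)_j$, the next result is needed only when $\xi$ is not doubly stochastic.

\begin{proposition}\label{prop:weights}
For $a\in\R^n$, we have
\begin{align*}
\E\sup_{t\le T}\|\eta^a_t\|_{-k}^2\lesssim N(a):=\frac{|a|^2}n+\varepsilon_n^2|a|_\infty^2.
\end{align*}
\end{proposition}

\begin{proof}
Define the nondecreasing function
\begin{align*}
\Lambda(t):=\sup_{a\ne0}\frac1{N(a)}\,\E\sup_{s\le t}\|\eta^a_s\|_{-k}^2.
\end{align*}
It is finite for each $n$ by \eqref{eq:moments} and \eqref{eq:dirac}, because $\|\eta^a_s\|_{-k}^2\le N(a)\sum_i\|\delta_{X^i_s}-\mu_s\|_{-k}^2$. The initial positions are i.i.d.\ and the Brownian motions are independent, so (B), \eqref{eq:moments} and \eqref{eq:dirac} give $\E\sup_{s\le T}\|Z^a_s\|_{1-k}^2\lesssim|a|^2/n$. Combining this with Lemma \ref{lem:ito}, \eqref{eq:Phi}, \eqref{eq:adjoints} and Proposition \ref{prop:remainder}, we get
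\begin{align*}
\E\sup_{s\le t}\|\eta^a_s\|_{-k}^2\lesssim N(a)+\int_0^t\E\|\eta^{a'}_s\|_{-k}^2\,\dd s\le N(a)+N(a')\int_0^t\Lambda(s)\,\dd s.
\end{align*}
By \eqref{eq:matrix}, $N(a')\lesssim N(a)$. Hence $\Lambda(t)\lesssim1+\int_0^t\Lambda(s)\,\dd s$, and Gronwall's inequality gives $\Lambda(T)\lesssim1$.
\end{proof}

\section{Convergence}\label{sec:conv}

Replacing each $X^i$ by $Y^i$ in $Z^{\one}$ produces the process
\begin{align*}
\bar Z^n:=\frac1{\sqrt n}\sum_{i=1}^nM^i,\qquad M^i_t:=\delta_{Y^i_0}-\mu_0+\sigma\int_0^t\Gamma(Y^i_s)\cdot\dd B^i_s.
\end{align*}
The $M^i$ are i.i.d., centered, continuous, square integrable martingales in $\cH^{1-k}_w$. Their law depends on neither $n$ nor $\xi$.

\begin{proposition}\label{prop:input}
\begin{enumerate}[(i)]
\item We have $\E\sup_{t\le T}\|Z^{\one}_t-\bar Z^n_t\|_{1-k}^2\lesssim\varepsilon_n$.
\item The processes $\bar Z^n$ converge in law in $C([0,T];\cH^{1-k}_w)$ to a centered Gaussian process $Z$. Its initial value $Z_0$ has covariance \eqref{eq:cov0}, the process $Z-Z_0$ has covariance \eqref{eq:covW}, and the two are independent.
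\end{enumerate}
\end{proposition}

\begin{proof}
\textit{(i).} The initial values agree. By (B), \eqref{eq:dirac}, \eqref{eq:moments} and Lemma \ref{lem:coupling}, the expectation is at most a constant times
\begin{align*}
\frac1n\sum_i\int_0^T\E\big[w(Y^i_s)|V^i_s|\big]\,\dd s\lesssim\sup_{s\le T}\Big(\frac1n\sum_i\|V^i_s\|_{L^2}^2\Big)^{1/2}\lesssim\sqrt{\frac{S_n}n}\le\varepsilon_n.
\end{align*}

\medskip\noindent\textit{(ii).} Apply (C) in finite powers of $\cH_w^{1-k}$. The finite-dimensional distributions of $\bar Z^n$ converge to centered Gaussian laws with the covariance of $M^1$. In particular, each time marginal is tight. For $s\le t$, by (B), \eqref{eq:dirac} and \eqref{eq:moments},
\begin{align*}
\E\|\bar Z^n_t-\bar Z^n_s\|_{1-k}^4\lesssim\E\bigg[\Big(\frac1n\sum_i\int_s^tw(Y^i_r)\,\dd r\Big)^2\bigg]\lesssim(t-s)^2.
\end{align*}
Thus (D) gives the convergence. The covariance of $M^1_0$ is \eqref{eq:cov0}, and that of $M^1-M^1_0$ is \eqref{eq:covW} by It\^o's isometry. These two are uncorrelated by the martingale property. Hence $Z_0$ and $Z-Z_0$ are uncorrelated and jointly Gaussian, and so independent.
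\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $Z$ be as in Proposition \ref{prop:input}. Since $\eta^n_0=\bar Z^n_0$, part (i) holds with $\eta_0^*:=Z_0$.

We turn to part (ii). Set $\eta:=\Phi(Z,0)$, $\zeta_0:=Z_0$ and $W:=Z-Z_0$, and take the filtration generated by $Z$. By Propositions \ref{prop:linear} and \ref{prop:input}(ii), the pair $(\eta,W)$ is a solution, and $\zeta_0$ is independent of $W$. For uniqueness, consider the continuous linear map
\begin{align*}
\Psi:\cE\to C([0,T];\cH^{-k-1}),\qquad\Psi(u)_t:=u_t-\int_0^t\cL_s^*u_s\,\dd s.
\end{align*}
It is injective, by Proposition \ref{prop:linear} with $z=0$ and $h=0$. Let $(\widetilde\eta,\widetilde W)$ be any solution, with any initial condition $\widetilde\zeta_0$. Use \eqref{eq:weak} for rational $t$ and for a countable set of test functions that is dense in $\cH^{k+1}$. This shows that, almost surely, $\widetilde\eta\in\cE$ and $\Psi(\widetilde\eta)=\widetilde\zeta_0+\widetilde W$. Therefore
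\begin{align*}
\widetilde\eta=\Psi^{-1}\big(\widetilde\zeta_0+\widetilde W\big)\quad\text{a.s.},
\end{align*}
which is pathwise uniqueness. Since $\Psi^{-1}$ is Borel by (E), the same formula shows that $\Law(\widetilde\zeta_0,\widetilde W)$ determines $\Law(\widetilde\eta)$.

Finally, we prove part (iii). A centered Gaussian law is determined by its covariance, so by (ii) it suffices to treat $\eta=\Phi(Z,0)$. By Lemma \ref{lem:ito} and linearity,
\begin{align*}
\eta^n-\Phi(\bar Z^n,0)=\Phi\big(Z^{\one}-\bar Z^n,\;R^{\one}+\cK^*\eta^{\one'}\big).
\end{align*}
By \eqref{eq:columns}, $N(\one')\lesssim\kappa_n+\varepsilon_n^2$. Thus \eqref{eq:Phi}, \eqref{eq:adjoints} and Propositions \ref{prop:remainder}, \ref{prop:weights} and \ref{prop:input}(i) give
\begin{align*}
\E\sup_{t\le T}\big\|\eta^n_t-\Phi(\bar Z^n,0)_t\big\|_{-k}^2\lesssim\varepsilon_n+\varepsilon_n^2+\kappa_n\to0.
\end{align*}
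By \eqref{eq:Phi}, Proposition \ref{prop:input}(ii) and the Continuous Mapping Theorem, $\Phi(\bar Z^n,0)\dto\Phi(Z,0)$ in $C([0,T];\cH_w^{-k})$. Hence $\eta^n\dto\eta$ in that space.
\end{proof}

\appendix

\section{Proof of Remark \ref{rem:compare}}\label{sec:compare}

Nonnegativity, the zero diagonal, \eqref{eq:rows} and the bound on $\max_jc_j$ are all part of \cite[Assumption 2.1]{SY}, and the coefficients are required there to be bounded in $C_b^{k+1}$. Three conditions remain to be checked.

First, \cite{SY} assumes $\limsup_n\frac1n\sum_jc_j^2\le1$. Since $\sum_jc_j=n$, we have $0\le\kappa_n=\frac1n\sum_jc_j^2-1$, and so $\kappa_n\to0$.

Second, with $\widehat\xi_{ij}:=(n-1)\xi_{ij}-1$, it is assumed there that $(\max_{i,j}\xi_{ij})\sum_{i,j}|\widehat\xi_{ij}|=o(n^{3/2})$. Then
\begin{align*}
(n-1)S_n=\sum_{i,j}\xi_{ij}\widehat\xi_{ij}+n=o(n^{3/2}),
\end{align*}
which is \eqref{eq:dense}. This consequence is also recorded in \cite[Lemma A.1]{SY}.

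Third, \cite{SY} assumes that $m^2:=\int|x|^2\,\mu_0(\dd x)$ is finite and that $\cW_2^2(\nu,\mu_0)\le\gamma_0H(\nu\,|\,\mu_0)$ for all probability measures $\nu$. Here $\cW_2$ is the quadratic Wasserstein distance, $H$ is the relative entropy, and we may take $\gamma_0>0$. Let $r>m$ be such that $p:=\mu_0(|x|>r)>0$, and let $\nu$ be $\mu_0$ conditioned on $\{|x|>r\}$. Then $H(\nu\,|\,\mu_0)=\log(1/p)$, while $\cW_2(\nu,\mu_0)\ge r-m$ by the triangle inequality in $L^2$. Hence $p\le e^{-(r-m)^2/\gamma_0}$, and $\mu_0$ has moments of all orders.

The further hypothesis of \cite{SY} that $\sum_i\big(\sum_j(\xi_{ij}^2+\xi_{ji}^2)\big)^2$ stays bounded is not needed. \qed

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams and J. J. F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, 2003.

\bibitem{BBW} S. Bhamidi, A. Budhiraja, and R. Wu, \emph{Weakly interacting particle systems on inhomogeneous random graphs}, Stochastic Process. Appl. \textbf{129} (2019), 2174--2206.

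\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic theory of mean field games with applications I}, Springer, 2018.

\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz, and M. Maurelli, \emph{Pathwise McKean--Vlasov theory with additive noise}, Ann. Appl. Probab. \textbf{30} (2020), 2355--2392.

\bibitem{CLP} F. Coppini, E. Lu\c{c}on, and C. Poquet, \emph{Central Limit Theorems for global and local empirical measures of diffusions on Erd\H{o}s--R\'enyi graphs}, Electron. J. Probab. \textbf{28} (2023), no. 147, 1--63.

\bibitem{FM} B. Fernandez and S. M\'el\'eard, \emph{A Hilbertian approach for fluctuations on the McKean--Vlasov model}, Stochastic Process. Appl. \textbf{71} (1997), 33--53.

\bibitem{HM} M. Hitsuda and I. Mitoma, \emph{Tightness problem and stochastic evolution equation arising from fluctuation phenomena for interacting diffusions}, J. Multivariate Anal. \textbf{19} (1986), 311--328.

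\bibitem{Ho} W. Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{JPS} P.-E. Jabin, D. Poyato, and J. Soler, \emph{Mean-field limit of non-exchangeable systems}, Comm. Pure Appl. Math. \textbf{78} (2025), 651--741.

\bibitem{JT} B. Jourdain and A. Tse, \emph{Central limit theorem over non-linear functionals of empirical measures with applications to the mean-field fluctuation of interacting particle systems}, arXiv:2002.01458 (2020).

\bibitem{Ka} O. Kallenberg, \emph{Foundations of modern probability}, 3rd ed., Springer, 2021.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LYZ} D. Lacker, L. C. Yeung, and F. Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, preprint (2024).

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

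\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications I}, Springer, 1972.

\bibitem{LS} E. Lu\c{c}on and W. Stannat, \emph{Transition from Gaussian to non-Gaussian fluctuations for mean-field diffusions in spatial interaction}, Ann. Appl. Probab. \textbf{26} (2016), 3840--3909.

\bibitem{MR} C. Marinelli and M. R\"ockner, \emph{On the maximal inequalities of Burkholder, Davis and Gundy}, Expo. Math. \textbf{34} (2016), 1--26.

\bibitem{PW} M. Podolskij and F. Wunderlich, \emph{A functional central limit theorem for particle systems under polynomial growth conditions, with applications to statistics}, arXiv:2610.34347 (2026).

\bibitem{SY} M. Shkolnikov and L. C. Yeung, \emph{Universal Central Limit Theorem for non-exchangeable interacting diffusions}, arXiv:2607.07598 (2026).

\bibitem{Sz} A.-S. Sznitman, \emph{Topics in propagation of chaos}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math., vol. 1464, Springer, 1991, pp. 165--251.

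\bibitem{Ta} H. Tanaka, \emph{Limit theorems for certain diffusion processes with interaction}, Stochastic analysis (Katata/Kyoto, 1982), North-Holland, 1984, pp. 469--488.

\bibitem{TH} H. Tanaka and M. Hitsuda, \emph{Central limit theorem for a simple diffusion model of interacting particles}, Hiroshima Math. J. \textbf{11} (1981), 415--423.

\bibitem{WZ} Z. Wang and X. Zhao, \emph{A logarithmic fluctuation hierarchy for sequential interacting diffusions}, arXiv:2607.22470 (2026).

\end{thebibliography}

\end{document}
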